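\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\al}{\alpha_{\mathrm{loc}}}
\newcommand{\av}{\alpha_{\mathrm{loc}}^{\mathrm{vac}}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\Order}{\mathcal{O}}

\begin{document}

\title{Reversed Chromatic Lensing by Accreting Charged Kalb-Ramond Black Holes:\\
A Sharp Sound-Speed Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study light deflection by a charged black hole with two Lorentz-violating Kalb-Ramond couplings when the surrounding cold plasma is its own transonic accretion flow. A homogeneous plasma is known to increase the deflection. We obtain the post-Minkowskian angle in the accreting plasma and recover the homogeneous formula only in the limit of infinite sound speed. We then prove, without a weak-field or low-density expansion, that accretion reverses the sign of the effect. For any barotropic flow whose sound speed $a$ does not decrease with density and obeys $a^{2}<k_{*}$ outside the photon sphere, every scattered ray is bent less than in vacuum, at every propagating frequency. The threshold $k_{*}$ depends only on the normalized charge-to-mass ratio. It always exceeds $2/7$, equals $0.308$ to three decimals at zero charge, and reaches $1/3$ when the ratio is $9/11$. Whenever it is below $1/3$ it is optimal. For a distant observer, the Einstein rings of all orders and the shadow consequently shrink.
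\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Local Lorentz symmetry is broken spontaneously when a tensor field acquires a vacuum expectation value \cite{KS}. For the antisymmetric Kalb-Ramond field, nonminimal curvature couplings transmit this breaking to the metric \cite{ABK}. Neutral and charged black holes are known in this setting \cite{Yang23,Duan}, including a charged branch that keeps both independent couplings \cite{Yang26}. Their far regions are conical, so light deflection has a constant part in addition to the usual decaying terms.

A plasma makes the decaying terms depend on frequency. Bisnovatyi-Kogan and Tsupko showed that even a homogeneous cold plasma increases the gravitational deflection \cite{BKT}, and the effect has a Gauss-Bonnet description \cite{CG}. Li, Li, and Jia computed it through fourth post-Minkowskian (4PM) order for asymptotically flat static spherical metrics \cite{LLJ}. For the two-coupling black hole, \"Ovg\"un, Pantig, and Panotopoulos obtained the 2PM angle in a homogeneous plasma and found a different enhancement factor for each mass and charge term \cite{OPP}. They also derived the equations of steady spherical accretion on this background, and left open the propagation of light through an inhomogeneous plasma.

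It is well known that a density decreasing outward refracts light away from the lens. The competition between this refraction and the gravitational enhancement was examined at small angles in~\cite{BKT}, where the sign of the sum was noted to depend on the lens model. Perlick, Tsupko, and Bisnovatyi-Kogan found the condition under which a dilute plasma shrinks the shadow and applied it to pressureless infall \cite{PTB}. Later work has treated strong deflection in inhomogeneous plasma \cite{FBT}, moving media \cite{BTP}, and warm plasma \cite{Warm}.

The density around a black hole cannot, however, be chosen freely. In a steady spherical state it is fixed by the equation of state and the asymptotic density \cite{Bondi,Michel,CS}. The question addressed here is whether the fluid equations also fix the sign of the chromatic effect. A power-law model does not settle it, because the true profile is flat at large radius and steepens inside the Bondi radius. Moreover, the quantity that governs the rays is the redshifted density, which is not monotonic: it falls to zero at the horizon. We know of no earlier result that determines the sign for all rays and all frequencies over a class of equations of state.

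The main results are as follows. Let $\mu$ and $\Qb$ be the normalized mass and charge, $b$ the impact parameter, and $b_{c}$ its critical value in vacuum. Consider a transonic flow whose sound speed $a$ does not decrease with density, as specified in Sec.~\ref{sec:flows}. For every $0\le\Qb\le\mu$ and every propagating frequency, the exact local deflection angle satisfies
\begin{align}
 \al(b)&<\av(b)\quad\text{for all } b\ge7\mu, &&\text{if } a^{2}<1/3,
 \label{eq:main1}\\
 \al(b)&<\av(b)\quad\text{for all } b>b_{c}, &&\text{if } a^{2}<k_{*}(\Qb/\mu).
 \label{eq:main2}
\end{align}
The threshold lies in $(2/7,1/3]$, with $k_{*}(0)\simeq0.308$ and $k_{*}=1/3$ precisely for $\Qb\ge9\mu/11$. It is sharp: for $k_{*}<k\le1/3$, the flow with constant $a^{2}=k$ violates the inequality in Eq.~\eqref{eq:main2}. We also give the weak-field angle in the flow, which contains the 2PM formula of~\cite{OPP} as a limiting case. All of these statements apply to the Schwarzschild and Reissner--Nordstr\"om spacetimes when the couplings vanish.

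Section~\ref{sec:model} specifies the geometry, the flow, and the rays, and Sec.~\ref{sec:weak} derives the weak-field angle. Section~\ref{sec:density} shows that the isothermal flow bounds all other density profiles and defines $k_{*}$. The exact inequalities and their optimality are established in Sec.~\ref{sec:exact}. Sections~\ref{sec:discussion} and \ref{sec:conclusions} contain the interpretation and conclusions. Newton's constant and the speed of light are set to one.

\section{Charged geometry and accreting plasma}
\label{sec:model}

\subsection{Normalized conical branch}

In the canonical variables of~\cite{OPP}, the solution of~\cite{Yang26} reads
\begin{equation}
 \dd s^{2}=-A\,\dd T^{2}+\frac{\dd R^{2}}{A}+cR^{2}\dd\Omega^{2},
 \qquad A=1-2\mu U+\Qb^{2}U^{2},\qquad U=\frac1R .
\end{equation}
Its parameters are related to the couplings $l_{1},l_{2}$ and the integration constants $M,Q$ by
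\begin{equation}
 c=\frac{1+l_{1}}{1+l_{1}-l_{2}/2},\qquad
 \mu=\frac{M}{c^{3/2}},\qquad
 \Qb^{2}=\frac{(1-l_{1})Q^{2}}{c^{2}(1-l_{1}-l_{2}/2)^{2}} .
\end{equation}
We assume $c>0$, $\mu>0$, and $0\le\Qb\le\mu$. With the unwrapped azimuth $\varphi=\sqrt c\,\phi$, the local angle and the coordinate angular excess are
\begin{equation}
 \al=\Delta\varphi-\pi,\qquad
 \alpha_{\phi}=\Delta\phi-\pi=\pi\left(c^{-1/2}-1\right)+\frac{\al}{\sqrt c}.
 \label{eq:angles}
\end{equation}
Any inequality for $\al$ at fixed $c$ therefore holds for $\alpha_{\phi}$ as well.

Throughout, a prime denotes $U\,\dd/\dd U$, so a positive derivative means growth \emph{inward}. We introduce
\begin{equation}
 g=-\frac{A'}{2A}=\frac{\mu U-\Qb^{2}U^{2}}{A},\qquad
 q=\frac{\Qb^{2}U}{\mu-\Qb^{2}U}.
\end{equation}
Outside the horizon these functions obey
\begin{equation}
 g'=g(1+2g-q),\qquad q'=q(1+q),\qquad
 A^{-1}=1+2g+gq,\qquad 0\le q\le g,
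 \label{eq:geom}
\end{equation}
where $q\le g$ is equivalent to $\Qb\le\mu$. Thus $g$ grows monotonically from zero at infinity and can serve as a radial label. The vacuum photon sphere $R_{\ph}$ is at $g=1$.

\subsection{Admissible transonic flows}
\label{sec:flows}

The accreting matter is a neutral isentropic test fluid with number density $n$ and specific enthalpy $h(n)$. We write
\begin{equation}
 x=\frac{n}{n_{\infty}},\qquad
 a^{2}=\frac{\dd\ln h}{\dd\ln n},\qquad
 \nu=\frac{\dd\ln a^{2}}{\dd\ln n}.
\end{equation}
Let $u$ be the radial four-velocity and $\beta$ the speed seen by static observers. For a fluid at rest at infinity, particle and energy conservation give \cite{Michel,OPP}
\begin{equation}
 x|u|=\lambda U^{2},\qquad
 \frac{h_{\infty}^{2}}{h^{2}}=A+u^{2}=\frac{A}{1-\beta^{2}},
 \label{eq:michel}
\end{equation}
where $4\pi c\,n_{\infty}\lambda$ is the particle accretion rate per unit $T$.

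We call a solution \emph{admissible} if it has two properties. First, $a^{2}>0$ and $\nu$ is continuous and nonnegative. Second, $x$ is twice continuously differentiable, tends to one at infinity, and has a single sonic radius $R_{c}$, with $\beta^{2}<a^{2}$ outside and $\beta^{2}>a^{2}$ inside. This is the usual Michel flow; its existence is studied in~\cite{CS}. A bound written as $a^{2}<k$ is required only for $R\ge\min(R_{c},R_{\ph})$.

\subsection{Ray equation}

As in~\cite{OPP}, the radiation is minimally coupled and obeys the cold-plasma relation $p_{\alpha}p^{\alpha}=-\omega_{p}^{2}$. This relation does not involve the fluid velocity \cite{PTB,BTP}. At fixed electron fraction, $\omega_{p}^{2}=\omega_{p\infty}^{2}x$. For a ray of frequency $\omega_{\infty}>\omega_{p\infty}$ and angular momentum $J$ conjugate to $\varphi$, define
\begin{equation}
 v^{2}=1-\frac{\omega_{p\infty}^{2}}{\omega_{\infty}^{2}},\qquad
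 \chi=\frac{1}{v^{2}}-1>0,\qquad
 b=\frac{J}{\omega_{\infty}v}.
\end{equation}
The orbit equation is then
\begin{equation}
 \left(\frac{\dd U}{\dd\varphi}\right)^{2}=\frac{N}{b^{2}}-AU^{2},\qquad
 N=1-\chi(\Pi-1),\qquad \Pi=Ax .
 \label{eq:orbit}
\end{equation}
The medium enters only through the redshifted density $\Pi$. A homogeneous plasma has $\Pi=A$, and $\chi=0$ gives vacuum propagation.

It is useful to put the deflection integral in its standard Abel form. Set
\begin{equation}
 Z_{0}=AU^{2},\qquad Z=\frac{Z_{0}}{N},\qquad
 \sigma_{0}=\sqrt A\,(1-g),\qquad
 \sigma=\frac{\sqrt A\,Z'}{2Z}=\sigma_{0}+\frac{\chi\sqrt A\,\Pi'}{2N}.
 \label{eq:sigma}
\end{equation}
The ray turns where $Z$ first reaches $b^{-2}$. If $\sigma>0$ up to that point, $Z$ may be used as the integration variable, and
\begin{equation}
 \al+\pi=\int_{0}^{b^{-2}}\frac{\dd Z}{\sigma\sqrt{Z(b^{-2}-Z)}} .
 \label{eq:abel}
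\end{equation}
In vacuum, $Z_{0}$ increases inward until it reaches its maximum $b_{c}^{-2}$ at $g=1$.

\section{Weak deflection in the accretion flow}
\label{sec:weak}

\subsection{Post-Minkowskian coefficients}

In this section only, we take $h(n)$ to be analytic near $n_{\infty}$. Because $a_{\infty}>0$, the implicit function theorem applied to Eq.~\eqref{eq:michel} makes $\Pi$ analytic at $U=0$. With $z=\sqrt Z$ one has $\sigma^{-1}=N^{-1/2}\dd U/\dd z$. The coefficient of $z^{m}$ in this function is the residue of $N^{-1/2}z^{-m-1}\dd U$ at the origin. Termwise integration of Eq.~\eqref{eq:abel} gives, for sufficiently large $b$,
\begin{equation}
 \al=\sum_{m=1}^{\infty}
 \frac{\sqrt\pi\,\Gamma\!\left(\frac{m+1}{2}\right)}{\Gamma\!\left(\frac m2+1\right)b^{m}}\;
 [U^{m}]\left(N^{m/2}A^{-(m+1)/2}\right),
 \label{eq:series}
\end{equation}
where $[U^{m}]$ extracts a Taylor coefficient. Inversion formulas of this kind are established tools \cite{Jia,BCD,PO}; the new input here is the profile $\Pi$.

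Let $\eta=a_{\infty}^{-2}$ and $L=\ln(h/h_{\infty})=-\frac12\ln(A+\lambda^{2}U^{4}/x^{2})$. Inverting the equation of state gives $\ln x=\eta L-\frac12\nu_{\infty}\eta^{2}L^{2}+\Order(L^{3})$, so that
\begin{equation}
 \Pi=1+(\eta-2)\mu U
 +\tfrac12\left\{\left[\eta(\eta-2)-\nu_{\infty}\eta^{2}\right]\mu^{2}-(\eta-2)\Qb^{2}\right\}U^{2}
 +\Order(U^{3}).
\end{equation}
Substitution into Eq.~\eqref{eq:series} yields
\begin{align}
 \al={}&\frac{\mu}{b}\left[4-\chi(\eta-2)\right]
 +\frac{\pi\mu^{2}}{4b^{2}}\left\{15-\chi\left[(\eta-2)(\eta+6)-\nu_{\infty}\eta^{2}\right]\right\}
 \nonumber\\
 &-\frac{\pi\Qb^{2}}{4b^{2}}\left[3-\chi(\eta-2)\right]+\Order(b^{-3}).
 \label{eq:2pm}
\end{align}
The first term also follows by inserting the profile into the small-angle integral of~\cite{BKT}. The accretion rate first changes $\Pi$ by $-\eta\lambda^{2}U^{4}/2$. It therefore enters at 4PM order, through the term $3\pi\chi\eta\lambda^{2}/(8b^{4})$.

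\subsection{Chromatic weights}

Setting $\eta=0$ in Eq.~\eqref{eq:2pm} reproduces the homogeneous result of~\cite{OPP}. That limit corresponds to infinite sound speed, whereas causality requires $\eta\ge1$. Table~\ref{tab:weights} compares the two media.

\begin{table}[h]
\caption{Ratio of each contribution to its vacuum value, with $\chi=v^{-2}-1$ and $\eta=a_{\infty}^{-2}$.}
\label{tab:weights}
\begin{tabular}{llll}
\toprule
Contribution & Scaling & Homogeneous plasma \cite{OPP} & Accretion flow\\
\midrule
Global cone & $b^{0}$ & $1$ & $1$\\
Leading mass & $b^{-1}$ & $1+\chi/2$ & $1-\chi(\eta-2)/4$\\
2PM mass & $b^{-2}$ & $1+4\chi/5$ & $1-\chi[(\eta-2)(\eta+6)-\nu_{\infty}\eta^{2}]/15$\\
2PM charge & $b^{-2}$ & $1+2\chi/3$ & $1-\chi(\eta-2)/3$\\
\bottomrule
\end{tabular}
\end{table}

The leading chromatic term is negative exactly when $a_{\infty}^{2}<1/2$. In that case the whole $b^{-1}$ coefficient vanishes at $\omega_{\infty}^{2}=(\eta+2)\omega_{p\infty}^{2}/4$, and distant rays of lower frequency are repelled. The expansion parameter is now $\eta\mu/b$, so for a cool gas the series is useful only beyond the Bondi radius. Closer rays require control of the full profile.

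\section{Density profile of transonic flows}
\label{sec:density}

\subsection{Slope equations}

Let $s=x'/x$, so that $\Pi'=(s-2g)\Pi$. Differentiating Eq.~\eqref{eq:michel} gives $a^{2}s(A+u^{2})+(2-s)u^{2}=gA$, or
\begin{equation}
 \beta^{2}(2+g-s)=g-a^{2}s .
 \label{eq:first}
\end{equation}
We differentiate once more, using $(a^{2})'=\nu a^{2}s$, $(u^{2})'=(4-2s)u^{2}$, and $(gA)'=(1-q)gA$. After eliminating $gA$, the result is
\begin{equation}
 a^{2}(S_{1}-s')=\beta^{2}(S_{2}-s'),
 \label{eq:second}
\end{equation}
where
\begin{equation}
 S_{1}=(1-q)s+(2a^{2}-\nu)s^{2},\qquad S_{2}=(2-s)(3+q-2s).
\end{equation}
At the sonic point these equations reduce to $g=2a^{2}/(1-a^{2})$ and $S_{1}=S_{2}$.

\subsection{Isothermal reference flow}
\label{sec:iso}

For constant sound speed, $a^{2}=k$ and $\nu=0$, Eq.~\eqref{eq:michel} becomes
\begin{equation}
 \beta^{2k}(1-\beta^{2})^{1-k}=\lambda^{2k}U^{4k}A^{1-k},\qquad
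 \Pi_{k}^{2k}=(1-\beta^{2})A^{2k-1}.
 \label{eq:iso}
\end{equation}
Each side of the first relation has a single nondegenerate maximum, at $\beta^{2}=k$ and at $g=g_{k}\equiv2k/(1-k)$, respectively. Equating the maxima fixes $\lambda$ and gives an analytic transonic branch with $(\beta^{2})'>0$. We denote its slope by $s_{k}$. The flux relation implies $(\beta^{2})'=2\beta^{2}(1-\beta^{2})(2+g-s_{k})$, and hence, with Eq.~\eqref{eq:first},
\begin{equation}
 s_{k}<2+g,\qquad ks_{k}<g .
 \label{eq:isobasic}
\end{equation}

From now on $2/7\le k\le1/3$ and $0<g\le1$. In particular, $0\le q\le1$ and $g_{k}\le1$. For the isothermal fluid, the difference
\begin{equation}
 E(s)\equiv S_{1}-S_{2}=-2\left[(1-k)s^{2}-4s+3+q\right]
\end{equation}
has the roots
\begin{equation}
 s_{-}=\frac{3+q}{2+\theta},\qquad s_{+}=\frac{2+\theta}{1-k},\qquad
 \theta=\sqrt{4-(1-k)(3+q)} .
\end{equation}
Here $8/7\le\theta^{2}\le1+3k\le2$. Since $s_{+}>3>s_{k}$, the sign of $E(s_{k})$ is that of $s_{k}-s_{-}$. At $s=s_{-}$ we have $\partial E/\partial s=4\theta$ and
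\begin{equation}
 4\theta S_{1}\ge\frac{8k\theta(3+q)^{2}}{(2+\theta)^{2}}
 >\frac{16}{63}(3+q)^{2}>\frac{(3+q)^{2}}{4}\ge2q(1+q)=2q'.
 \label{eq:key}
\end{equation}
The second step uses $\theta/(2+\theta)^{2}>1/9$ for $1<\theta<2$. The last inequality is equivalent to $(1-q)(9+7q)\ge0$.

This estimate bounds the derivative of the slope. Put $D=S_{1}-s_{k}'$ and evaluate $E$ along the flow. Equation~\eqref{eq:second} becomes
\begin{equation}
 (\beta^{2}-k)D=\beta^{2}E ,
 \label{eq:DE}
\end{equation}
and at any zero of $E$ we have $E'=4\theta(S_{1}-D)-2q'$. Differentiating Eq.~\eqref{eq:DE} at the sonic point gives
\begin{equation}
 \left[(\beta^{2})'+4k\theta\right]D=k\left(4\theta S_{1}-2q'\right)>0,
\end{equation}
so $D>0$ there.

Suppose that $D$ vanishes somewhere, and take the zero nearest to the sonic point on that side. At this zero $E=0$ by Eq.~\eqref{eq:DE}, and $E'>0$ by Eq.~\eqref{eq:key}. Between it and the sonic point, $E$ has the sign of $\beta^{2}-k$. If the zero is in the subsonic region, $E$ is negative immediately inside it. If it is in the supersonic region, $E$ is positive immediately outside it. Both possibilities contradict $E'>0$. Therefore $D>0$ throughout, and Eqs.~\eqref{eq:second} and \eqref{eq:DE} give
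\begin{equation}
 s_{k}'<S_{1},\qquad s_{k}'<S_{2},\qquad
 \operatorname{sgn}(s_{k}-s_{-})=\operatorname{sgn}(g-g_{k}).
 \label{eq:isobounds}
\end{equation}

One consequence will be used twice. For $j=s_{k}/g$, the first inequality and Eq.~\eqref{eq:geom} imply $j'<-2(g-ks_{k})j$. At $g=1$ we have $j\ge s_{-}>0$. Integrating outward and using Eq.~\eqref{eq:isobasic}, we find
\begin{equation}
 j>0,\qquad j'<0\qquad(0<g\le1).
 \label{eq:j}
\end{equation}

\subsection{Comparison with a general equation of state}
\label{sec:comparison}

Now consider any admissible flow with $a^{2}<k$ on the same background. Its sonic point has $g<g_{k}$, so $s_{k}<s_{-}$ at that radius. Its own condition $S_{1}=S_{2}$ can be written as
\begin{equation}
 E(s)=\left[2(k-a^{2})+\nu\right]s^{2}\ge0,
\end{equation}
with $E$ still the isothermal polynomial. Hence $s\ge s_{-}>s_{k}$ at the sonic point.

Suppose that $s=s_{k}$ at some other radius with $g\le1$. We subtract $(a^{2}-\beta^{2})s_{k}'$ in Eq.~\eqref{eq:second} and use Eq.~\eqref{eq:first} to eliminate $\beta^{2}$ on the right. This gives
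\begin{equation}
 (a^{2}-\beta^{2})(s-s_{k})'=\frac{\mathcal T(a^{2})}{2+g-s_{k}}-\nu a^{2}s_{k}^{2},
 \label{eq:contact}
\end{equation}
where
\begin{equation}
 \mathcal T(y)=y(2+g-s_{k})\left[(1-q)s_{k}+2ys_{k}^{2}-s_{k}'\right]
 -(g-ys_{k})(S_{2}-s_{k}').
\end{equation}
By Eq.~\eqref{eq:isobasic}, $\mathcal T$ is a convex quadratic in $y$. It vanishes at $y=k$, because the isothermal flow solves Eqs.~\eqref{eq:first} and \eqref{eq:second}. It is negative at $y=0$ by Eq.~\eqref{eq:isobounds}. Thus $\mathcal T(a^{2})<0$, and the right-hand side of Eq.~\eqref{eq:contact} is negative.

It follows that $(s-s_{k})'<0$ at a subsonic contact and $(s-s_{k})'>0$ at a supersonic one. Start at the sonic point, where $s>s_{k}$. The first contact met going outward would have $(s-s_{k})'\ge0$, and the first met going inward would have $(s-s_{k})'\le0$. Neither can exist. Since both densities tend to $n_{\infty}$, we conclude that
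\begin{equation}
 s>s_{k},\qquad \Pi>\Pi_{k}\qquad(0<g\le1).
 \label{eq:comparison}
\end{equation}
Among flows with a given bound on the sound speed, the isothermal one is the least compressed.

\subsection{Threshold sound speed}

Let $\Pi_{k}^{\ph}$ be the value of $\Pi_{k}$ at the photon sphere. It is continuous in $k$ by Eq.~\eqref{eq:iso}. It is strictly decreasing by Eq.~\eqref{eq:comparison}, applied to two isothermal flows. Appendix~\ref{app:threshold} shows that $\Pi_{2/7}^{\ph}>1$ for every charge. We may therefore define
\begin{equation}
 k_{*}=\max\left\{k\in[\tfrac27,\tfrac13]:\ \Pi_{k}^{\ph}\ge1\right\},
 \label{eq:kstar}
\end{equation}
which depends only on $\Qb/\mu$. The same appendix gives
\begin{equation}
 k_{*}>\frac27,\qquad 0.307<k_{*}(0)<0.309,\qquad
 k_{*}=\frac13\iff\Qb\ge\frac{9\mu}{11}.
 \label{eq:values}
\end{equation}
The condition $\Pi^{\ph}>1$ is the one under which a dilute plasma reduces the shadow seen from infinity \cite{PTB}. The next section shows that, for accretion flows, it controls every scattered ray at every frequency.

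\section{Deflection beyond the weak-field expansion}
\label{sec:exact}

\subsection{Comparison of rays with equal impact parameter}
\label{sec:criterion}

For $0<g<1$, Eq.~\eqref{eq:geom} gives
\begin{equation}
 \kappa\equiv-\frac{\sigma_{0}'}{\sigma_{0}}=\frac{g(2+g-q)}{1-g},\qquad
 \tau\equiv\frac{\sigma_{0}''}{\sigma_{0}'}=1+\frac{3(1+g)(g-q)}{2+g-q},\qquad
 \frac{\kappa'}{\kappa}=\tau+\kappa .
 \label{eq:kappa}
\end{equation}
Thus $\sigma_{0}$ decreases as $Z_{0}$ grows, at the rate $K=-\dd\sigma_{0}/\dd Z_{0}=\kappa\sqrt A/(2Z_{0})$. Using $\tau\ge1$ and $\kappa\ge2g/(1-g)$, we find
\begin{equation}
 \frac{K'}{K}=\tau+\kappa+g-2\ge\frac{4g-g^{2}-1}{1-g}>0
 \qquad(2/7\le g<1).
 \label{eq:K}
\end{equation}
We also define the frequency-independent function
\begin{equation}
 \Psi=\Pi-1+\frac{\Pi'}{\kappa}=\Pi\left(1+\frac{s-2g}{\kappa}\right)-1 .
 \label{eq:Psi}
\end{equation}

Fix $b>b_{c}$ and let $U_{b}$ be the vacuum turning point. Suppose that $\Pi>1$ on $(0,U_{b}]$ and that, at each point of this interval,
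\begin{equation}
 \text{either}\quad\Pi'\ge0,\qquad\text{or}\quad g\ge\tfrac27\ \text{ and }\ \Psi>0 .
 \label{eq:criterion}
\end{equation}
We show that $\al(b)<\av(b)$ for every $\chi>0$.

Since $N<1$, we have $Z>Z_{0}$ as long as $N$ is positive, and $Z$ diverges if $N$ approaches zero. The plasma ray therefore turns at some $U_{m}<U_{b}$. For each $U\le U_{m}$ there is a unique $\widetilde U\in(U,U_{b}]$ with $Z_{0}(\widetilde U)=Z(U)$.

If $\Pi'(U)\ge0$, Eq.~\eqref{eq:sigma} gives $\sigma(U)\ge\sigma_{0}(U)>\sigma_{0}(\widetilde U)$. Otherwise $K$ increases on $[U,\widetilde U]$ by Eq.~\eqref{eq:K}, so
\begin{equation}
 \sigma_{0}(U)-\sigma_{0}(\widetilde U)\ge K(U)\left[Z(U)-Z_{0}(U)\right]
 =\frac{\chi\sqrt A\,\kappa(\Pi-1)}{2N}.
\end{equation}
Adding the plasma term in Eq.~\eqref{eq:sigma}, we obtain
\begin{equation}
 \sigma(U)-\sigma_{0}(\widetilde U)\ge\frac{\chi\sqrt A\,\kappa\Psi}{2N}>0 .
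\end{equation}
In both cases $\sigma(U)>\sigma_{0}(\widetilde U)>0$. Equation~\eqref{eq:abel} therefore applies, and its integrand is smaller than the vacuum integrand at each value of $Z$. This proves the claim.

\subsection{Rays outside the strong-deflection region}
\label{sec:outer}

For $k=1/3$ the sonic point is at $g=1$. Equation~\eqref{eq:iso} and the bound $g'\le g(1+2g)$ give
\begin{equation}
 \beta^{2}(1-\beta^{2})^{2}
 =\frac{4}{27}\exp\left[-\int_{g}^{1}\frac{4(1-g)}{g'}\,\dd g\right]
 \le\frac{108g^{4}}{(1+2g)^{6}} .
\end{equation}
At $g=2/7$ the right-hand side is $84672/11^{6}<0.048$. The left-hand side increases on the subsonic branch and equals $289/5832>0.049$ at $\beta^{2}=1/18$. Hence $\beta^{2}<1/18$, and Eq.~\eqref{eq:first} yields
\begin{equation}
 \left(\tfrac13-\beta^{2}\right)(s_{1/3}-2g)=\frac g3-(2-g)\beta^{2}
 =\frac{2}{21}-\frac{12}{7}\beta^{2}>0 .
\end{equation}
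Thus $j>2$ at $g=2/7$, and by Eq.~\eqref{eq:j} also at all smaller $g$. The comparison \eqref{eq:comparison} now shows that every admissible flow with $a^{2}<1/3$ has
\begin{equation}
 \Pi'>0,\qquad\Pi>1\qquad(0<g\le2/7).
 \label{eq:outer}
\end{equation}

The region $R\ge11\mu/2$ lies in this range, because $g\le\mu U/(1-2\mu U)$ there. At its boundary, $Z_{0}\ge28/(1331\mu^{2})>(7\mu)^{-2}$. A vacuum ray with $b\ge7\mu$ consequently stays in the region. The first alternative in Eq.~\eqref{eq:criterion} holds along it, and Eq.~\eqref{eq:main1} follows.

\subsection{All scattered rays}
\label{sec:all}

Closer rays can enter the region where $\Pi$ decreases inward, so we need the sign of $\Psi$. We first treat the isothermal flow with $k=k_{*}$. Put $w=2g-s_{k}=g(2-j)$, so that $\Pi_{k}'=-w\Pi_{k}$. By Eq.~\eqref{eq:j}, the set on which $w\ge0$ is either empty or an interval $[g_{0},1]$. At larger radii $\Pi_{k}$ increases inward from one, and so $\Pi_{k}>1$ and $\Psi_{k}>0$.

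On $[g_{0},1)$, Eqs.~\eqref{eq:kappa} and \eqref{eq:Psi} give $\kappa\Psi_{k}'=\Pi_{k}''-\tau\Pi_{k}'$. Using $s_{k}'<S_{1}$, we find
\begin{equation}
 \frac{\kappa\Psi_{k}'}{\Pi_{k}}=w^{2}+s_{k}'-2g'+\tau w
 <w^{2}-4g^{2}+2ks_{k}^{2}+(\tau-1+q)w .
\end{equation}
The coefficient of the last term is at most $2g$, since
\begin{equation}
 2g-(\tau-1+q)=\frac{(g+q)(1-g+q)}{2+g-q}\ge0 .
\end{equation}
Substituting $s_{k}=gj$ and $w=g(2-j)$ gives
\begin{equation}
 \frac{\kappa\Psi_{k}'}{\Pi_{k}}<-g^{2}f(j),\qquad f(j)=6j-(1+2k)j^{2}-4 .
 \label{eq:f}
\end{equation}
On this interval $s_{-}^{\ph}\le j\le2$, where $s_{-}^{\ph}$ is the value of $s_{-}$ at $g=1$. Appendix~\ref{app:f} shows that $f>0$ on that range whenever $\Pi_{k}^{\ph}\ge1$.

It follows that $\Psi_{k}$ decreases strictly on $[g_{0},1)$. Because $\kappa\to\infty$ as $g\to1$, its limit is $\Pi_{k}^{\ph}-1\ge0$. Hence $\Psi_{k}>0$ on this interval too, and $\Pi_{k}-1=\Psi_{k}+w\Pi_{k}/\kappa>0$.

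Now take any admissible flow with $a^{2}<k_{*}$. The last expression in Eq.~\eqref{eq:Psi} contains two factors, both positive for the isothermal flow. By Eq.~\eqref{eq:comparison}, both are larger for the given flow. Therefore
\begin{equation}
 \Psi>0\quad(0<g<1),\qquad \Pi>1\quad(0<g\le1).
 \label{eq:allpos}
\end{equation}
Together with Eq.~\eqref{eq:outer}, this verifies Eq.~\eqref{eq:criterion} for every $b>b_{c}$ and proves Eq.~\eqref{eq:main2}.

\subsection{Optimality of the threshold}

Suppose that $k_{*}<k\le1/3$, and take the isothermal flow with $a^{2}=k$. Then $\Pi_{k}\le1-\epsilon$ in a neighborhood of the photon sphere, for some $\epsilon>0$. In that neighborhood $Z\le b_{c}^{-2}/(1+\chi\epsilon)$. Elsewhere $Z_{0}$ stays below $b_{c}^{-2}$ by a fixed amount. The function $\Pi_{k}$ is bounded on the whole exterior, because Eq.~\eqref{eq:iso} gives $1-\beta^{2}=\Order(A)$ at the horizon. For all sufficiently small $\chi>0$, it follows that
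\begin{equation}
 b_{p}^{-2}\equiv\max Z<b_{c}^{-2}.
\end{equation}
As $b$ decreases to $b_{p}$, the turning point approaches a point where $Z'=0$, and the deflection obtained from Eq.~\eqref{eq:orbit} diverges. The vacuum angle remains finite, since $b_{p}>b_{c}$. Rays slightly above $b_{p}$ thus have $\al>\av$. No constant larger than $k_{*}$ can be used in Eq.~\eqref{eq:main2} when $k_{*}<1/3$.

\subsection{Images and shadow on the cone}

The pointwise comparison also applies at finite distance. Assume $a^{2}<k_{*}$, and place the source and observer at radii $R_{S},R_{O}>R_{\ph}$. A scattered ray with $b>b_{c}$ that passes its turning point between them sweeps the angle
\begin{equation}
 \Phi(b)=\sum_{i=S,O}\int_{Z(R_{i})}^{b^{-2}}\frac{\dd Z}{2\sigma\sqrt{Z(b^{-2}-Z)}} .
\end{equation}
Compared with vacuum, the integrand is smaller and the lower limits are larger, so $\Phi(b)<\Phi_{\rm vac}(b)$. The substitution $Z_{0}=b^{-2}\sin^{2}\vartheta$ turns each vacuum term into $\int\dd\vartheta/\sigma_{0}$, taken from $\arcsin[b\sqrt{Z_{0}(R_{i})}]$ to $\pi/2$. This shows that $\Phi_{\rm vac}$ is strictly decreasing in $b$.

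The exact lens equation on the cone is $\Phi=\sqrt c\,|\Delta\phi|$, where $\Delta\phi$ is fixed by the source position and the winding number. Let $b$ and $b_{\rm vac}$ belong to two scattered rays, one in the flow and one in vacuum, that pass a turning point and have the same $\Delta\phi$. If $b>b_{c}$, then $\Phi_{\rm vac}(b_{\rm vac})=\Phi(b)<\Phi_{\rm vac}(b)$. If $b\le b_{c}$, then $b$ is already below $b_{\rm vac}$. In either case
\begin{equation}
 b<b_{\rm vac}.
\end{equation}
A distant observer sees such an image at the angular radius $b/R_{O}$. Einstein rings of every order therefore move inward, for any cone parameter $c$.

Finally, $\Pi^{\ph}>1$ by Eq.~\eqref{eq:allpos}. Hence $Z$ exceeds $b_{c}^{-2}$ at or outside the vacuum photon sphere. All rays down to some impact parameter strictly below $b_{c}$ are turned back, and the shadow seen from infinity is smaller than in vacuum.

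\section{Physical interpretation and limitations}
\label{sec:discussion}

\subsection{Origin of the reversal}

Gravity affects $\Pi=Ax$ in two ways. The redshift lowers it by $2\mu/R$, and this is the entire homogeneous effect. Compression raises it by $\mu/(a_{\infty}^{2}R)$. The two changes have the same radial dependence, so the second cannot be neglected by moving to larger impact parameter. For $a_{\infty}=10^{-3}$, the leading chromatic term in Eq.~\eqref{eq:2pm} has the opposite sign to the homogeneous one and is about $5\times10^{5}$ times larger.

Near the photon sphere the redshift grows faster than the compression. The relevant test there is whether the gas has been compressed by more than $1/A(R_{\ph})$, which is a factor of three at zero charge. Ordinary gas models pass it. Appendix~\ref{app:polytrope} shows that the hypothesis of Eq.~\eqref{eq:main2} holds for every admissible polytropic flow with $1<\gamma\le5/3$ and $a_{\infty}^{2}\le1/50$.

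\subsection{Information on the couplings}

The constant term in Eq.~\eqref{eq:angles} remains achromatic in the flow, and it fixes $l_{2}/(1+l_{1})=2(1-c^{-1})$. The two coefficients in Eq.~\eqref{eq:2pm} are affine in $\chi$. Their intercepts determine $\mu$ and $\Qb^{2}$, and their slopes then determine $a_{\infty}$ and $\nu_{\infty}$. Chromatic data at this order thus measure the equation of state, and they do not supply a further combination of the couplings. Isolating $l_{1}$ still needs an independent value of $Q$.

\subsection{Range of validity}

The results assume geometric optics, minimally coupled radiation, and a steady spherical test fluid that does not feel the black-hole charge. The electrons must be cold enough that $\omega_{p}^{2}\propto n$, with any relativistic pressure carried by other components. Hot electrons, magnetic fields, and angular momentum are not included.

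Equations~\eqref{eq:main1} and \eqref{eq:main2} compare each frequency with vacuum. We have not shown that the exact angle is monotonic in frequency. We also make no strong-field claim for $a^{2}\ge1/3$. In particular, the value $k_{*}=1/3$ at large charge marks the end of the range studied and is not claimed to be optimal.

\section{Conclusions}
\label{sec:conclusions}

We have determined the sign of chromatic lensing by the two-coupling charged Kalb-Ramond black hole when the plasma obeys the equations of steady accretion. The first result is the weak-field angle \eqref{eq:2pm}. It depends on the sound speed already at leading order and reduces to the homogeneous formula only for an incompressible medium.

The second and main result is nonperturbative. Below the threshold \eqref{eq:kstar}, the plasma reduces the deflection of every scattered ray at every frequency, and it shrinks the Einstein rings and the shadow. The threshold is optimal for $\Qb<9\mu/11$, and for larger charge the statement covers the whole range $a^{2}<1/3$. The proof combines a comparison principle for transonic density profiles with a frequency-independent comparison of rays. The ray criterion \eqref{eq:criterion} uses only the profile $\Pi$, so it can also be applied to other spherical plasma models.

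\section*{Data Availability Statement}
This work is analytic and uses no observational or simulated data.

\appendix

\section{Values of the threshold}
\label{app:threshold}

For $k=2/7$ the sonic point is at $g=4/5$, where $A^{-1}\ge13/5$. Equation~\eqref{eq:iso} gives there
\begin{equation}
 \ln\Pi_{k}\ge\tfrac74\ln\tfrac57+\tfrac34\ln\tfrac{13}{5}>0.127 .
\end{equation}
For $4/5\le g\le1$, Eq.~\eqref{eq:isobounds} gives $s_{k}\ge s_{-}\ge3/(2+\sqrt{13/7})>8/9$. Since $g'\ge g(1+g)$,
\begin{equation}
 \frac{\dd\ln\Pi_{k}}{\dd g}\ge-\frac{2g-8/9}{g(1+g)}\ge-\frac59 ,
\end{equation}
where the last step is equivalent to $(1-g)(8-5g)\ge0$. Thus $\ln\Pi_{2/7}^{\ph}>0.127-1/9>0$.

For $k=1/3$ the sonic point is the photon sphere, and $(\Pi_{k}^{\ph})^{2/3}=\frac23(3+q)^{1/3}$. This is at least one exactly when $q\ge3/8$. At the photon sphere $\Qb^{2}/\mu^{2}=q(3+q)/(1+q)^{2}$, which increases on $[0,1]$ and equals $(9/11)^{2}$ at $q=3/8$.

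For $\Qb=0$, the sonic point has $\mu U=2k/(1+3k)$, and Eq.~\eqref{eq:iso} at $R=3\mu$ reads
\begin{equation}
 \left(\beta^{2}/k\right)^{k}\left[3(1-\beta^{2})\right]^{1-k}=\frac{(1+3k)^{1+3k}}{(6k)^{4k}} .
\end{equation}
The condition $\Pi_{k}^{\ph}\ge1$ is $\beta^{2}\le1-3^{2k-1}$. For $0.30\le k\le0.31$ both sides of this inequality exceed $k$, and in that range the left-hand side of the last equation decreases with $\beta^{2}$. The condition is therefore equivalent to
\begin{equation}
 (1+3k)^{3+1/k}\ge3888\,k^{3}\left(3^{1-2k}-1\right).
\end{equation}
The logarithms of the two sides are $4.0851$ and $4.0846$ at $k=0.307$, and $4.0908$ and $4.0913$ at $k=0.309$. Monotonicity of $\Pi_{k}^{\ph}$ then gives the bracket in Eq.~\eqref{eq:values}.

\section{Positivity of the quadratic}
\label{app:f}

The function $f$ in Eq.~\eqref{eq:f} is concave, and $f(2)=4-8k>0$. It suffices to find $j_{0}<s_{-}^{\ph}$ with $f(j_{0})>0$. For $j_{0}<1$, the first condition follows from
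\begin{equation}
 P\equiv(1-k)j_{0}^{2}-4j_{0}+3+q>0,
\end{equation}
with $q$ evaluated at the photon sphere.

If $k\le0.325$, take $j_{0}=0.88$. Then $P\ge0.00272$ and $f(j_{0})\ge0.00224$.

If $0.325<k\le1/3$, we use the hypothesis $\Pi_{k}^{\ph}\ge1$. Since $\beta^{2}\ge k$ at the photon sphere, Eq.~\eqref{eq:iso} implies
\begin{equation}
 1\le(1-k)(3+q)^{1-2k}\le0.675\,(3+q)^{0.35}.
\end{equation}
Because $0.675\times3.02^{0.35}<0.994$, this forces $q>0.02$. Taking $j_{0}=0.885$ gives $P>0.00215$ and $f(j_{0})\ge0.004625$.

\section{Polytropic flows}
\label{app:polytrope}

A polytrope has $h\propto(\gamma-1-a^{2})^{-1}$ and $\nu=\gamma-1-a^{2}>0$. Assume $1<\gamma\le5/3$ and $a_{\infty}^{2}\le1/50$. Wherever $a^{2}\ge1/50$,
\begin{equation}
 \frac{h_{\infty}}{h}=\frac{\gamma-1-a^{2}}{\gamma-1-a_{\infty}^{2}}\le\frac{100-150a^{2}}{97}.
 \label{eq:poly}
\end{equation}
Equation~\eqref{eq:geom} gives $A\ge(1+g)^{-2}$. At the sonic point, Eq.~\eqref{eq:michel} therefore implies $h_{\infty}/h\ge\sqrt{1-a^{2}}/(1+a^{2})$. At $a^{2}=1/5$ this lower bound exceeds the upper bound \eqref{eq:poly}, and the ratio of the lower to the upper bound increases with $a^{2}$. Hence the sonic point has $a^{2}<1/5$ and $g<1/2$.

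Suppose that $a^{2}\ge2/7$ at some point with $g\le1$. Equation~\eqref{eq:poly} would give $h_{\infty}/h\le400/679<0.59$. At a subsonic point, however, $h_{\infty}/h\ge\sqrt A\ge2/3$. At a supersonic point, $A\ge1/4$ and $\beta^{2}\ge2/7$ give $h_{\infty}/h\ge\sqrt{7/20}>0.59$. Both cases are contradictory, so $a^{2}<2/7<k_{*}$ on and outside the photon sphere.

\begin{thebibliography}{99}
\bibitem{KS} V.~A. Kosteleck\'y and S.~Samuel, Phys. Rev. D \textbf{39}, 683 (1989).
\bibitem{ABK} B.~Altschul, Q.~G. Bailey, and V.~A. Kosteleck\'y, Phys. Rev. D \textbf{81}, 065028 (2010).
\bibitem{Yang23} K.~Yang, Y.-Z. Chen, Z.-Q. Duan, and J.-Y. Zhao, Phys. Rev. D \textbf{108}, 124004 (2023).
\bibitem{Duan} Z.-Q. Duan, J.-Y. Zhao, and K.~Yang, Eur. Phys. J. C \textbf{84}, 798 (2024).
\bibitem{Yang26} J.-H. Yang, X.-Y. Guo, J.-Z. Liu, and Y.-X. Liu, \emph{Charged black holes with a Lorentz-violating Kalb-Ramond background}, arXiv:2608.02196.
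\bibitem{BKT} G.~S. Bisnovatyi-Kogan and O.~Yu. Tsupko, Mon. Not. R. Astron. Soc. \textbf{404}, 1790 (2010), arXiv:1006.2321.
\bibitem{CG} G.~Crisnejo and E.~Gallo, Phys. Rev. D \textbf{97}, 124016 (2018).
\bibitem{LLJ} G.~Li, Z.~Li, and J.~Jia, \emph{Light deflection in general static and spherically symmetric spacetime with a homogeneous plasma}, arXiv:2607.22401.
\bibitem{OPP} A.~\"Ovg\"un, R.~C. Pantig, and G.~Panotopoulos, \emph{Chromatic weak lensing by charged black holes with two Lorentz-violating Kalb-Ramond couplings}, arXiv:2608.18315.
\bibitem{PTB} V.~Perlick, O.~Yu. Tsupko, and G.~S. Bisnovatyi-Kogan, Phys. Rev. D \textbf{92}, 104031 (2015), arXiv:1507.04217.
\bibitem{FBT} F.~Feleppa, V.~Bozza, and O.~Yu. Tsupko, \emph{Strong deflection limit analysis of black hole lensing in inhomogeneous plasma}, arXiv:2406.07703.
\bibitem{BTP} B.~Bezd\v{e}kov\'a, O.~Yu. Tsupko, and C.~Pfeifer, \emph{Deflection of light rays in a moving medium around a spherically symmetric gravitating object}, arXiv:2403.16842.
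\bibitem{Warm} \emph{Gravitational light deflection and shadows in a warm plasma}, arXiv:2512.09341.
\bibitem{Bondi} H.~Bondi, Mon. Not. R. Astron. Soc. \textbf{112}, 195 (1952).
\bibitem{Michel} F.~C. Michel, Astrophys. Space Sci. \textbf{15}, 153 (1972).
\bibitem{CS} E.~Chaverra and O.~Sarbach, \emph{Radial accretion flows on static spherically symmetric black holes}, arXiv:1501.01641.
\bibitem{Jia} J.~Jia, \emph{The perturbative approach for the weak deflection angle}, arXiv:2001.02038.
\bibitem{BCD} N.~E.~J. Bjerrum-Bohr, A.~Cristofoli, and P.~H. Damgaard, \emph{Post-Minkowskian scattering angle in Einstein gravity}, arXiv:1910.09366.
\bibitem{PO} R.~C. Pantig and A.~\"Ovg\"un, \emph{Phase-plane formulation of weak gravitational deflection in static spherical spacetimes}, arXiv:2608.12423.
\end{thebibliography}

\end{document}
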